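\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\pf}{\noindent{\bf Proof.} \ }
\newcommand{\qed}{\hfill$\blacksquare$\par\vspace*{0.8em}}

\begin{document}

\noindent{\Large\bf A short proof of existence and nonexistence of
traveling waves for a nonlocal monostable equation\par}

\vspace*{1.6em}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} \
Let $\mu$ be a Borel probability measure on $\R$ and $f$ a Lipschitz
monostable nonlinearity. Yagisita proved that the speeds of the traveling
waves of
\[u_t=\mu*u-u+f(u)\]
fill a closed half-line if $\int e^{-\lambda y}d\mu(y)$ is finite for some
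$\lambda>0$, and that there are no waves if this condition fails and
$f'(0)>0$. We give a short, self-contained proof of both results, including
the exclusion of periodic traveling waves. It uses one explicit integral
operator on monotone functions and treats positive, zero and negative speeds
together. Apart from elementary integration theory, it needs only one
application of Helly's selection theorem.

\vspace*{0.4em}

\noindent Keywords: minimal speed, nonlocal dispersal, monotone iteration,
periodic traveling wave, Mollison's condition.

\vspace*{0.4em}

\noindent AMS Subject Classification: 35C07, 35K57, 45G10, 45K05.

\section{Introduction}

The theory of monostable fronts goes back to Fisher [10] and to Kolmogorov,
Petrovsky and Piskunov [11]. For the equation $u_t=u_{xx}+f(u)$, they
discovered that the speeds of traveling waves form a half-line
$[c_*,+\infty)$. This paper concerns the same phenomenon for
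\begin{equation}\label{eq}
u_t=\mu*u-u+f(u),\qquad (\mu*u)(x):=\int_\R u(x-y)\,d\mu(y).
\end{equation}
Throughout, $\mu$ is a Borel probability measure on $\R$, and $f$ is a
Lipschitz function on $\R$ that vanishes at $0$ and $1$ and is positive
between them. By Fubini's theorem, convolution with $\mu$ respects equalities
and inequalities that hold almost everywhere. A {\it solution} is a $C^1$ map
$u:\R\to L^\infty(\R)$ satisfying \eqref{eq}.

A {\it traveling wave with speed $c$} is a solution $u(t,x)=\psi(x+ct)$ whose
profile satisfies $0\le\psi\le1$, $\psi(-\infty)=0$ and $\psi(+\infty)=1$.
More generally, a {\it periodic traveling wave with average speed $c$} is a
solution such that, for some $\tau>0$ and all $t$,
\[
u(t+\tau,x)=u(t,x+c\tau),\quad 0\le u(t)\le1,\quad
\lim_{x\to+\infty}u(t,x)=1,\quad \|u(t)-1\|_{L^\infty(\R)}\ne0.
\]
No monotonicity or continuity in $x$ is required here.

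Early results on nonlocal fronts are due to Atkinson and Reuter [2] and to
Schumacher [13]. Coville, D\'avila and Mart\'inez [5] found the minimal speed
when $f\in C^1$, $f'(1)<0$, and $\mu$ has a continuous density with a first
moment and a one-sided exponential moment. Their proof passes through ignition
nonlinearities, truncated domains and vanishing viscosity. Yagisita admitted
general measures, first with a two-sided exponential moment [16] and then
with a one-sided one [17]. Our purpose is to reprove the two main theorems
of [17].

\begin{theorem}
Assume that
\begin{equation}\label{moment}
\int_\R e^{-\lambda y}\,d\mu(y)<+\infty\quad\text{for some }\lambda>0.
\end{equation}
Then there is $c_*\in\R$ with the following properties. For every
$c\ge c_*$, equation \eqref{eq} has a traveling wave with speed $c$ and
nondecreasing profile. For every $c<c_*$, it has no periodic traveling wave
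with average speed $c$.
\end{theorem}

\begin{theorem}
Assume that $\liminf_{\alpha\downarrow0}f(\alpha)/\alpha>0$, as is the case
when $f\in C^1(\R)$ and $f'(0)>0$. If \eqref{moment} fails, then \eqref{eq}
has no periodic traveling wave of any average speed.
\end{theorem}

\noindent
The measure may be asymmetric or purely atomic. The speed $c_*$ may be zero
or negative, and a wave with speed zero may be discontinuous; see [5, 16].

In [17], Theorem 1 is deduced from the abstract theory of monotone semiflows
in [16]. That route requires a comparison principle and the continuity of the
semiflow for locally uniform convergence. It constructs waves in discrete
time, and then takes further limits to reach the minimal speed and continuous
time. Theorem 2 is deduced from Weinberger's theory of spreading speeds [14].
The semiflow approach was developed further by Fang and Zhao [8], and
Yagisita's existence theorems serve as inputs in [3, 9].

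We work instead with the integral operator $T_c$ in \eqref{T}, whose fixed
points are already waves in continuous time. Its monotonicity and continuity
can be read off its formula, so no Cauchy problem has to be studied. The
lower envelope of a periodic wave over all times is a super-solution for
$T_c$, and a single passage to the limit turns super-solutions into waves,
the critical one included. One inequality, obtained by applying $T_c$ to a
step function, gives both $c_*>-\infty$ and the decay estimate behind
Theorem 2.

The simplification comes from combining known ideas in this way. Monotone
iteration of an integral form of the profile equation is classical; see
Diekmann [6] and Wu and Zou [15]. For a lattice equation, Chen and Guo [4]
obtained waves from a super-solution alone by means of truncated problems.
The recursion in Proposition 7 comes from Weinberger [14] and Li, Weinberger
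and Lewis [12]. We use it, together with Helly's theorem, essentially as in
[16, Proposition 2], but for $T_c$ in place of a time map. The envelope in
Proposition 6 modifies the fixed-time envelope of [17, Theorem 11], and the
super-solution $\min\{e^{\lambda x},1\}$ is also taken from [17]. Deriving
\eqref{moment} from exponential decay and a Laplace transform follows Diekmann
and Kaper [7] and Aguerrea, Gomez and Trofimchuk [1, Section 2]. None of the
results of these papers is used below.

Section 2 introduces $T_c$ and its super-solutions. Theorem 1 is proved in
Section 3, and Theorem 2 in Section 4.

\section{Basic facts for an integral operator}

Let $L>0$ be a Lipschitz constant of $f$, and put
\[K:=L+1,\qquad H[u]:=\mu*u+Lu+f(u).\]
The map $H$ preserves order, because $\alpha\mapsto L\alpha+f(\alpha)$ is
nondecreasing. On constants, $H[\alpha]=K\alpha+f(\alpha)$. In particular,
$0\le u\le1$ implies $0\le H[u]\le K$. Equation \eqref{eq} reads
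$(e^{Kt}u)_t=e^{Kt}H[u]$. Hence a continuous map $u:\R\to L^\infty(\R)$ with
$0\le u\le1$ is a solution if and only if
\begin{equation}\label{duhamel}
u(t)=\int_0^\infty e^{-Ks}H[u(t-s)]\,ds\qquad(t\in\R).
\end{equation}

Let $\M$ be the set of all nondecreasing functions from $\R$ to $[0,1]$.
Inequalities and limits in $\M$ are understood at every point. Helly's theorem
states that every sequence in $\M$ has a convergent subsequence. Substituting
$u(t,x)=\phi(x+ct)$ in \eqref{duhamel} leads us to define, for $c\in\R$ and
$\phi\in\M$,
\begin{equation}\label{T}
T_c[\phi](x):=\int_0^\infty e^{-Ks}H[\phi](x-cs)\,ds.
\end{equation}

\begin{lemma}\label{basic}
The operator $T_c$ maps $\M$ into $\M$ and has the following properties.

{\rm(i)} It preserves order and commutes with translations. On constants,
$T_c[\alpha]=\alpha+f(\alpha)/K$.

{\rm(ii)} If $\phi_n\to\phi$, then $T_c[\phi_n]\to T_c[\phi]$.

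{\rm(iii)} If $c'\ge c$, then $T_{c'}[\phi]\le T_c[\phi]$. If $\phi$ is left
continuous, then $T_{c'}[\phi]\to T_c[\phi]$ as $c'\downarrow c$.
\end{lemma}
\pf
The function $H[\phi]$ is nondecreasing with values in $[0,K]$. By dominated
convergence, it is left continuous if $\phi$ is, and $\phi_n\to\phi$ implies
$H[\phi_n]\to H[\phi]$ pointwise. All the assertions now follow from
\eqref{T} and dominated convergence.
\qed

We call $\phi\in\M$ a {\it super-solution with speed $c$} if
\[T_c[\phi]\le\phi,\qquad\phi\not\equiv0,\qquad\phi\not\equiv1.\]
By Lemma \ref{basic}, its translates are then super-solutions with every
speed $c'\ge c$.

\begin{lemma}\label{limits}
A super-solution $\phi$ with speed $c$ satisfies $\phi(-\infty)=0$ and
$\phi(+\infty)=1$. If $T_c[\phi]=\phi$, then $\phi(x+ct)$ is a traveling wave.
\end{lemma}
\pf
The translates $\phi(\cdot\pm n)$ converge to the constants
$\alpha=\phi(\pm\infty)$. Lemma \ref{basic} gives $T_c[\alpha]\le\alpha$, so
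$f(\alpha)\le0$ and $\alpha\in\{0,1\}$. Since $\phi\not\equiv0,1$, the limits
are as stated.

If $T_c[\phi]=\phi$, then $u(t,x):=\phi(x+ct)$ satisfies
\[u(t,x)=\int_{-\infty}^t e^{-K(t-r)}H[u(r)](x)\,dr\]
for all $t$ and $x$. So $t\mapsto u(t,x)$ is locally absolutely continuous,
with derivative $H[u]-Ku\in[-K,K]$. Thus $t\mapsto u(t)$ is Lipschitz in the
supremum norm and satisfies \eqref{duhamel}.
\qed

The next lemma is the only estimate on super-solutions that we need. Put
$m(z):=\mu((-\infty,z])$ for $z\ge0$ and $m(z):=0$ for $z<0$, and let
\[p(c,r):=K\int_0^\infty e^{-Ks}m(r-cs)\,ds\qquad(c,r\in\R).\]
Since $m(+\infty)=1$, dominated convergence shows that $p(c,r)\to1$ as
$r\to+\infty$ with $c$ fixed, and also as $c\to-\infty$ with $r$ fixed.

\begin{lemma}\label{step}
Let $\phi$ be a super-solution with speed $c$. If $0\le\alpha\le\phi(x)$, then
\[\phi(x+r)\ge p(c,r)\Bigl(\alpha+\frac{f(\alpha)}K\Bigr)\qquad(r\in\R).\]
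\end{lemma}
\pf
Let $\chi$ be the indicator function of $[0,+\infty)$. Then
$\phi(x+\cdot)\ge\alpha\chi$, so $\phi(x+r)\ge T_c[\alpha\chi](r)$. It remains
to insert into \eqref{T} the inequality
\[
H[\alpha\chi](z)=\alpha\mu((-\infty,z])+(L\alpha+f(\alpha))\chi(z)
\ge(K\alpha+f(\alpha))\,m(z).
\]
\qed

\section{Proof of Theorem 1}

The two propositions of this section do not use \eqref{moment}. The first
passes from periodic waves to super-solutions.

\begin{proposition}\label{envelope}
If \eqref{eq} has a periodic traveling wave with average speed $c$, then there
is a super-solution with speed $c$.
\end{proposition}
\pf
Let $u$ be such a wave, with period $\tau$, and define $\phi\in\M$ by
\begin{equation}\label{env}
\phi(z):=\inf_{t\in\R}\ \essinf_{x>z-ct}\,u(t,x).
\end{equation}
Since $u(0)\ne1$ in $L^\infty(\R)$, we have $\phi\not\equiv1$. The essential
infimum in \eqref{env} is $\tau$-periodic in $t$, so only $t\in[0,\tau]$
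matters. For these $t$, the inequality $u_t\ge-u$ gives
$u(t)\ge e^{-\tau}u(0)$. Choose $x_0$ such that $u(0)\ge1/2$ almost everywhere
on $(x_0,+\infty)$. Then $\phi(x_0+|c|\tau)\ge e^{-\tau}/2$, so
$\phi\not\equiv0$.

For each $t$, we have $u(t,x)\ge\phi(x+ct)$ for almost every $x$. To see this,
use \eqref{env} for rational $z$, let $z\uparrow x+ct$, and recall that $\phi$
has at most countably many discontinuities. Consequently, for each $t$
and $s$,
\[H[u(t-s)](x)\ge H[\phi](x+ct-cs)\quad\text{for almost every }x.\]
Multiply by $e^{-Ks}\eta(x)$, where $0\le\eta\in L^1(\R)$ is arbitrary, and
integrate in $x\in\R$ and $s>0$. By \eqref{duhamel} and Fubini's theorem,
\[u(t,x)\ge T_c[\phi](x+ct)\quad\text{for almost every }x.\]
As $T_c[\phi]$ is nondecreasing, the right-hand side is at least
$T_c[\phi](z)$ when $x>z-ct$. Hence \eqref{env} gives
$\phi(z)\ge T_c[\phi](z)$ for every $z$.
\qed

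The second proposition passes from super-solutions to waves. The lower
barrier $\phi/n$ in its proof keeps the iteration from collapsing to zero, at
the cost of an error of at most $1/n$.

\begin{proposition}\label{construct}
Let $c\in\R$. If there is a super-solution with speed $c'$ for every $c'>c$,
then \eqref{eq} has a traveling wave with speed $c$ and nondecreasing profile.
\end{proposition}
\pf
Fix an integer $n\ge1$ and a super-solution $\phi$ with speed $c_n:=c+1/n$.
Define
\[v_0:=\phi,\qquad v_{k+1}:=\max\{T_{c_n}[v_k],\,\phi/n\}.\]
Since $v_1\le v_0$, the sequence $v_k$ is nonincreasing in $k$. By Lemma
\ref{basic}, its limit $w_n\in\M$ satisfies
$w_n=\max\{T_{c_n}[w_n],\phi/n\}$. Hence $\phi/n\le w_n\le\phi$ and
\begin{equation}\label{approx}
T_{c_n}[w_n]\le w_n\le T_{c_n}[w_n]+1/n.
\end{equation}
In particular, $w_n$ is a super-solution. By Lemma \ref{limits}, we may
translate it so that $w_n(-1)<1/2\le w_n(0)$. This preserves \eqref{approx}.

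By Helly's theorem, a subsequence of $w_n$ converges to some $w\in\M$. For
$c'>c$ and large $n$, \eqref{approx} and Lemma \ref{basic}\,(iii) give
$T_{c'}[w_n]\le w_n\le T_c[w_n]+1/n$. Therefore
\[T_{c'}[w]\le w\le T_c[w]\qquad(c'>c).\]
The same inequalities hold for the translates $w(\cdot-1/k)$, and hence for
their limit $\psi$, the left continuous version of $w$. Letting
$c'\downarrow c$, we obtain $T_c[\psi]=\psi$ from Lemma \ref{basic}\,(iii).
Finally, $\psi(-1)\le1/2\le\psi(1)$, so $\psi\not\equiv0,1$. By Lemma
\ref{limits}, $\psi(x+ct)$ is a traveling wave.
\qed

\noindent{\bf Proof of Theorem 1.} \
Let $S$ be the set of speeds of super-solutions, and put $c_*:=\inf S$. If
$c\ge c_*$, then every $c'>c$ belongs to $S$, and Proposition \ref{construct}
gives a wave with speed $c$. If $c<c_*$, then Proposition \ref{envelope}
excludes periodic waves with average speed $c$. It remains to check that $S$
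is nonempty and bounded below.

Take $\lambda>0$ with $A:=\int_\R e^{-\lambda y}d\mu(y)<+\infty$, and put
$\phi(x):=\min\{e^{\lambda x},1\}$. Then $H[\phi](x)\le(A+2L)e^{\lambda x}$.
If $c$ is defined by $K+\lambda c=A+2L$, then \eqref{T} gives
$T_c[\phi](x)\le e^{\lambda x}$. Since also $T_c[\phi]\le1$, we have $c\in S$.

Now let $\phi$ be any super-solution, with speed $c$. By Lemma \ref{limits},
there is $x$ with $\phi(x-1)<1/2\le\phi(x)$. Lemma \ref{step} yields
\[\frac12>p(c,-1)\Bigl(\frac12+\frac{f(1/2)}K\Bigr).\]
This inequality does not involve $\phi$, and it fails for all sufficiently
negative $c$, because $f(1/2)>0$ and $p(c,-1)\to1$ as $c\to-\infty$. So $S$ is
bounded below.
\qed

\section{Proof of Theorem 2}

Suppose that a periodic traveling wave with average speed $c$ exists. We show
that \eqref{moment} holds. By Proposition \ref{envelope} and Lemma
\ref{limits}, there is a super-solution $\phi$ with speed $c$ and
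$\phi(0)\le1/2$.

The assumption on $f$ provides $a>0$ with $f(\alpha)\ge a\alpha$ on $[0,1/2]$.
Choose $r>0$ so large that
\[q:=p(c,r)\Bigl(1+\frac aK\Bigr)>1.\]
Lemma \ref{step} with $\alpha=\phi(x)$ gives $\phi(x+r)\ge q\phi(x)$ for
$x\le0$. Thus $\phi(-nr)\le q^{-n}$ for all integers $n\ge0$. Fix $\lambda>0$
with $e^{\lambda r}<q$. Since $\phi$ is nondecreasing, bounded and not
identically zero,
\[0<I:=\int_\R e^{-\lambda x}\phi(x)\,dx<+\infty.\]

From $\phi\ge T_c[\phi]$ and $H[\phi]\ge\mu*\phi$, we have
\[\phi(x)\ge\int_0^\infty\!\!\int_\R e^{-Ks}\phi(x-cs-y)\,d\mu(y)\,ds.\]
Multiply by $e^{-\lambda x}$ and integrate in $x$. Tonelli's theorem gives
\[
I\ge I\Bigl(\int_0^\infty e^{-(K+\lambda c)s}\,ds\Bigr)
\Bigl(\int_\R e^{-\lambda y}\,d\mu(y)\Bigr).
\]
Both factors in parentheses are positive, so both are finite. This proves
\eqref{moment}.
\qed

\begin{center}{\sc References}\end{center}

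[1] M. Aguerrea, C. Gomez and S. Trofimchuk, On uniqueness of semi-wavefronts
(Diekmann-Kaper theory of a nonlinear convolution equation re-visited),
{\it Math. Ann.}, 354 (2012), 73--109; arXiv:1011.3749.

[2] C. Atkinson and G. E. H. Reuter, Deterministic epidemic waves,
{\it Math. Proc. Cambridge Philos. Soc.}, 80 (1976), 315--330.

[3] \'E. Bouin and J. Coville, Travelling waves in nonlocal
reaction-dispersion equations with diffuse L\'evy measures, arXiv:2503.20381.

[4] X. Chen and J.-S. Guo, Uniqueness and existence of traveling waves for
discrete quasilinear monostable dynamics, {\it Math. Ann.}, 326 (2003),
123--146.

[5] J. Coville, J. D\'avila and S. Mart\'inez, Nonlocal anisotropic dispersal
with monostable nonlinearity, {\it J. Differential Equations}, 244 (2008),
3080--3118.

[6] O. Diekmann, Thresholds and travelling waves for the geographical spread
of infection, {\it J. Math. Biol.}, 6 (1978), 109--130.

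[7] O. Diekmann and H. G. Kaper, On the bounded solutions of a nonlinear
convolution equation, {\it Nonlinear Anal.}, 2 (1978), 721--737.

[8] J. Fang and X.-Q. Zhao, Traveling waves for monotone semiflows with weak
compactness, {\it SIAM J. Math. Anal.}, 46 (2014), 3678--3704.

[9] D. Finkelshtein, Yu. Kondratiev and P. Tkachov, Doubly nonlocal Fisher-KPP
equation: Existence and properties of traveling waves, arXiv:1804.10258.

[10] R. A. Fisher, The wave of advance of advantageous genes,
{\it Ann. Eugenics}, 7 (1937), 355--369.

[11] A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \'Etude de
l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et
son application \`a un probl\`eme biologique,
{\it Bull. Univ. Moskov. Ser. Internat. A}, 1 (1937), 1--25.

[12] B. Li, H. F. Weinberger and M. A. Lewis, Spreading speeds as slowest wave
speeds for cooperative systems, {\it Math. Biosci.}, 196 (2005), 82--98.

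[13] K. Schumacher, Travelling-front solutions for integro-differential
equations. I, {\it J. Reine Angew. Math.}, 316 (1980), 54--70.

[14] H. F. Weinberger, Long-time behavior of a class of biological models,
{\it SIAM J. Math. Anal.}, 13 (1982), 353--396.

[15] J. Wu and X. Zou, Traveling wave fronts of reaction-diffusion systems
with delay, {\it J. Dynam. Differential Equations}, 13 (2001), 651--687.

[16] H. Yagisita, Existence of traveling waves for a nonlocal monostable
equation: an abstract approach, arXiv:0807.3612.

[17] H. Yagisita, Existence and nonexistence of traveling waves for a nonlocal
monostable equation, {\it Publ. Res. Inst. Math. Sci.}, 45 (2009), 925--953;
arXiv:0810.3317. Our references are to the arXiv version.

\end{document}
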